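\documentclass[prd,preprint,amsmath,amssymb,eqsecnum]{revtex4}

\begin{document}

\title{Maximum collision energy of an object on a generic inspiral
around a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Kimura showed that gravitational radiation fine-tunes a circular
equatorial inspiral around a nearly maximally rotating Kerr black hole of mass
$M$. They estimated that the inspiralling object, of mass $\mu_1=\eta M$, can
collide with a counterpart of mass $\mu_2$ at a centre-of-mass energy of order
$\sqrt{\mu_1\mu_2}\,\eta^{-1/2}$. We treat eccentric and inclined inspirals and
include the response of the black hole. For any self-force of order $\eta$,
dissipative or conservative, we prove that the object crosses the horizon with
constants of motion within $O(\eta^{2/3})$ of the separatrix, uniformly in the
spin. We also show that every adiabatic inspiral heats the horizon enough to
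leave $1-a/M$ at least of order $\eta$ before the plunge. Under the usual
hypotheses of small-mass-ratio perturbation theory, the collision energy is
therefore at most of order $\sqrt{\mu_1\mu_2}\,(\delta_0+\eta)^{-1/4}$, where
$\delta_0$ is the initial value of $1-a/M$. This order is attained by every
inspiral that ends below a critical inclination. The largest energy that an
inspiral can supply thus scales as $\eta^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

Ba\~nados, Silk and West~\cite{BSW} found that a maximally rotating Kerr black
hole sets no upper limit on the centre-of-mass (CM) energy of two freely falling
particles, provided that one of them has a critical angular momentum. For
geodesics this effect is now well understood, off the equatorial
plane~\cite{HKgeneral} and slightly below maximal rotation~\cite{JS,GH}. If the
nondimensional spin is $1-\delta$, the CM energy scales as $\delta^{-1/4}$.
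The effect also survives suitable small forces when the initial data are
readjusted~\cite{TZ}.

The need for fine-tuning and the neglect of backreaction were questioned from
the start~\cite{Berti,JS}. Berti et al.~\cite{Berti} noted that a black hole of
mass $M$ which has absorbed one pair of particles of mass $\mu$ has
$\delta\sim\eta\equiv\mu/M$, which limits all later collisions. Kimura, Nakao
and Tagoshi~\cite{KNT} obtained a bound of order $\mu\eta^{-1/4}$ for
self-gravitating charged shells.

Harada and Kimura proposed that an inspiral supplies the fine-tuning by
itself~\cite{HKisco}. In Ref.~\cite{HK} they tested this proposal with the
Ori-Thorne-Kesden description of the transition to plunge~\cite{OT,Kesden}.
They recovered the geodesic formula for the CM energy as long as the expansion
parameter $\epsilon\sim\eta^{2/5}\delta^{-1/5}$ does not exceed unity. At
$\epsilon\simeq1$, that is at $\delta\sim\eta^2$, they obtained
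$E_{\rm cm}\sim\sqrt{\mu_1\mu_2}\,\eta^{-1/2}$. Their analysis assumes a
circular equatorial inspiral, a purely dissipative force and a black hole of
prescribed spin.

Transition equations have since been derived for circular orbits at higher
spins~\cite{CFJ,BGS}. Inclined and eccentric transitions have been studied at
fixed subextremal spin~\cite{Sundararajan,BH,RBKJ}. These works adopt
particular models of the force. It is also known that a circular inspiral spins
the black hole down by superradiance~\cite{KLP}. Using numerical fluxes,
Gralla, Hughes and Warburton~\cite{GHW} found that an initially extremal black
hole has $\delta=0.043\eta$ when the object enters the near-horizon region.
Comp\`ere, Fransen and Jonas~\cite{CFJ} argued analytically, again for circular
orbits, that $\delta\gtrsim\eta^2$.

In this paper we determine the largest CM energy for inspirals of general
eccentricity and inclination. Two new results are needed. The first is that any
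weakly accelerated object which plunges after an inspiral reaches the horizon
close to the separatrix. The proof uses only a bound on the acceleration, so it
covers the conservative self-force, and its error estimate is uniform in the
spin. The second is that every stable bound nonpolar geodesic heats a nearly
extremal horizon at a rate which stays positive in the extremal limit. This
forces $\delta\gtrsim\eta$ at the plunge, which in turn makes the error in the
first result negligible. We conclude that the fine-tuning is generic, that
$\epsilon\simeq1$ is never reached, and that the maximum CM energy is of order
$\sqrt{\mu_1\mu_2}\,\eta^{-1/4}$. The exponent agrees with those of
Refs.~\cite{Berti,KNT}, but here it already limits the first collision, even
when the counterpart has no gravity of its own.

The paper proceeds as follows. Section~II gives the CM energy in variables
suited to accelerated motion. Section~III treats the transition to plunge under
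an arbitrary force. Section~IV takes the maximal rotation limit and bounds the
spin at the plunge. Section~V derives the CM energy, and Sec.~VI concludes. The
positivity of the horizon heating is shown in the Appendix. We use geometrised
units with $M=1$, except where the change of $M$ is discussed. The letters $c$
and $C$ denote positive constants, which may change from line to line but do not
depend on the spin, the mass ratio or the size of the acceleration.

\section{CM energy of accelerated particles colliding around a Kerr black hole}

We use Boyer-Lindquist coordinates with $0<a<1$ and write
\begin{equation}
\lambda=\sqrt{1-a^2},\quad x=r-1,\quad \Delta=x^2-\lambda^2,\quad
\rho^2=r^2+a^2\cos^2\theta .
\end{equation}
The horizon lies at $r_H=1+\lambda$. Its angular velocity and surface gravity
are $\Omega_H=a/(2r_H)$ and $\kappa_H=\lambda/(2r_H)$. Near maximal rotation,
$\delta=1-a\simeq\lambda^2/2$.

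At each point of a timelike worldline, the four-velocity $u^a$ defines the
specific energy $E$, angular momentum $L$ and Carter constants $Q$ and
$K=Q+(L-aE)^2$ of the tangent geodesic~\cite{Carter}. We put
\begin{equation}
P=(r^2+a^2)E-aL,\quad D=\frac{L}{\sin\theta}-aE\sin\theta,\quad
N=\sqrt{r^2+K},\quad B=\sqrt{\Delta}\,N .
\end{equation}
In Carter's orthonormal frame
\begin{equation}
e_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\rho\sqrt\Delta},\quad
e_1=\frac{\sqrt\Delta}{\rho}\partial_r,\quad
e_2=\frac{\partial_\theta}{\rho},\quad
e_3=\frac{a\sin^2\theta\,\partial_t+\partial_\phi}{\rho\sin\theta},
\end{equation}
the angular part of the four-velocity is $u^\perp=(\rho\dot\theta,D/\rho)$, and
$K=a^2\cos^2\theta+\rho^2|u^\perp|^2$. The dot denotes the derivative with
respect to the proper time $\tau$. The normalisation of $u^a$ then allows us to
define a radial rapidity $\chi$ by
\begin{equation}
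u^0=\frac{P}{\rho\sqrt\Delta}=\frac N\rho\cosh\chi,\qquad
u^1=\frac{\rho\dot r}{\sqrt\Delta}=-\frac N\rho\sinh\chi .
\label{eq:chi}
\end{equation}
Note that $P$ is a linear function of $s=r^2-r_H^2$,
\begin{equation}
P=P_H+Es,\qquad P_H=2r_H(E-\Omega_HL).
\label{eq:PH}
\end{equation}
A particle crossing the future horizon has $P_H>0$.

The CM energy of two particles is
$E_{\rm cm}^2=\mu_1^2+\mu_2^2+2\mu_1\mu_2\gamma$, where
$\gamma=-g_{ab}u_1^au_2^b$. With $y=\sqrt\Delta\,e^{\chi}=(P-\rho^2\dot r)/N$,
Eq.~(\ref{eq:chi}) gives
\begin{equation}
\gamma=\frac{N_1N_2}{2\rho^2}\left(\frac{y_2}{y_1}+\frac{y_1}{y_2}\right)
-u_1^\perp\cdot u_2^\perp .
\label{eq:gamma}
\end{equation}
On the future horizon $y=2P_H/N$, and we recover the formula of
Ref.~\cite{HKgeneral},
\begin{equation}
\gamma=\frac{1}{2\rho^2}\left(N_1^2\frac{P_{H2}}{P_{H1}}
+N_2^2\frac{P_{H1}}{P_{H2}}\right)-u_1^\perp\cdot u_2^\perp .
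\label{eq:gammaH}
\end{equation}

Particle 1 will be the inspiralling object, and we usually drop its label. We
assume that along its worldline
\begin{equation}
|E|\le E_0<1,\qquad K\le K_0 ,
\label{eq:bounds}
\end{equation}
for some fixed $E_0$ and $K_0$. Then $L$ is bounded because $D^2\le K$, and $r$
is bounded because $P\ge B\ge r(r-2)$. Hence $P$ and $y\le2P/N$ are bounded as
well. Particle 2 will be a \emph{generic counterpart}. By this we mean an
ingoing test particle with $0\le E_2\le C$, $K_2\le C$ and $P_{H2}\ge c$, so
that $c\le y_2\le C$ at the collision.

\section{Transition from a generic inspiral to plunge}

\subsection{Radial motion under an arbitrary force}

Let the object have a continuous four-acceleration $f^a$ with
$(f^af_a)^{1/2}\le\alpha\le1$. We make no other assumption about the force.
Boost Carter's frame along $e_1$ until the object has no radial velocity. Its
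Lorentz factor in that frame is $N/\rho$, which is bounded, so all components of
$f^a$ there are $O(\alpha)$. The force therefore contributes $O(\alpha)$ to
$\dot\chi$, and $\sqrt\Delta f^0=O(\alpha\sqrt\Delta\cosh\chi)=O(\alpha P/N)$.
It follows that
\begin{equation}
\dot K=2\rho^2u^\perp\cdot f^\perp=O(\alpha),\qquad
\dot E=\frac{\sqrt\Delta f^0+a\sin\theta f^3}{\rho}=O(\alpha).
\label{eq:drift}
\end{equation}
The geodesic part of $\dot\chi$ is found by differentiating $P=B\cosh\chi$ at
fixed $E$, $L$ and $K$. We obtain
\begin{equation}
\rho^2\dot r=-B\sinh\chi,\qquad
\rho^2\dot\chi=\left(\frac{xN}{\sqrt\Delta}+\frac{r\sqrt\Delta}{N}\right)
\cosh\chi-2rE+O(\alpha).
\label{eq:eom}
\end{equation}

Equation~(\ref{eq:eom}) implies
$\rho^2\dot y=xN-[2rE-rP/N^2+O(\alpha)]\,y$. Since $x\ge\lambda$ outside the
horizon, we have $\dot y\ge c\lambda-Cy$. As $y$ is positive, it satisfies
$y\ge c\lambda$ after one unit of proper time, whatever its initial value. From
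then on Eq.~(\ref{eq:gamma}) gives
\begin{equation}
\gamma\le C/\lambda
\label{eq:upper}
\end{equation}
for every collision with a generic counterpart on or outside the horizon.

Now let the object cross the future horizon. We denote its constants at the
crossing by $\bar E$, $\bar K$ and $\bar P_H$, and the functions $N$ and $B$
evaluated with $\bar K$ by $\bar N$ and $\bar B$. We introduce a new time by
$d\sigma=2rN\,d\tau/(\bar N\rho^2)$, with $\sigma=0$ at the crossing. The ratio
$d\sigma/d\tau$ lies between two positive constants. Equation~(\ref{eq:eom})
becomes
\begin{equation}
\frac{ds}{d\sigma}=-\bar B\sinh\chi,\qquad
\frac{d\chi}{d\sigma}=\frac{d\bar B}{ds}\cosh\chi-\bar E+F,
\label{eq:frozen}
\end{equation}
where
\begin{equation}
F=\frac{(\bar K-K)P}{2N^3\bar N}+\bar E-\frac{\bar N}{N}E+O(\alpha),
\qquad |F|\le C_1\alpha(1+|\sigma|).
\label{eq:F}
\end{equation}
The bound follows from Eq.~(\ref{eq:drift}). With this choice of time, the term
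proportional to $\Delta^{-1/2}$ has dropped out of $F$, and so $C_1$ is
independent of the spin.

We define
\begin{equation}
{\cal H}=\bar B\cosh\chi-\bar Es,\qquad W(s)=\bar B(s)-\bar Es .
\end{equation}
Then ${\cal H}\ge W$, and ${\cal H}\to\bar P_H$ at the crossing. The potential
$W$ vanishes at $s=0$, where it has infinite positive slope, and it tends to
infinity for large $s$. Using $2\bar B\ge2r(r-r_H)\ge s$, we find from
Eq.~(\ref{eq:frozen})
\begin{equation}
\frac{d{\cal H}}{d\sigma}=-F\frac{ds}{d\sigma},\qquad
\left(\frac{ds}{d\sigma}\right)^2=({\cal H}-W)({\cal H}-W+2\bar B)
\ge s\,({\cal H}-W).
\label{eq:work}
\end{equation}

\subsection{Distance from the separatrix}

We call a pair $(E',P')$ \emph{marginal} if the line $P'+E's$ is tangent to the
graph of $\bar B$ at some $s_*>0$ and lies on or above it for $0\le s\le s_*$.
The radial function $(P'+E's)^2-\bar B^2$ then has a multiple zero at $s_*$ and
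is nonnegative between $s_*$ and the horizon. This is the radial condition for
an unstable or marginally stable spherical orbit, which defines the separatrix.
For $h>0$, let $s_h$ be the smallest solution of $W(s)=h$. We write $s_a$ for
$s_{\bar P_H}$. It locates the apoapsis of the geodesic tangent to the worldline
at the horizon, and it is bounded.

We now prove the following statement.
\emph{Consider a segment of the worldline which lies outside the horizon and
ends on it. Suppose that the segment either starts at a periapsis or lasts for a
proper time $\alpha^{-1/3}$. Then there is a marginal pair with}
\begin{equation}
|E'-\bar E|\le C\alpha^{2/3},\qquad |P'-\bar P_H|\le C\alpha^{2/3}s_a ,
\label{eq:separatrix}
\end{equation}
\emph{where $C$ depends only on $E_0$ and $K_0$.}
The idea is that an orbit far from the separatrix, traced backward in time,
returns to the horizon before the force has time to change it.

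Put $\nu=C_2\alpha^{2/3}$ and $T=8\nu^{-1/2}$. We take $C_2$ so large that a
proper time $\alpha^{-1/3}$ corresponds to a $\sigma$-interval longer than $T$,
and that Eq.~(\ref{eq:F}) gives $|F|\le\nu/5$ for $-T\le\sigma\le0$. Suppose
that no marginal pair satisfies
\begin{equation}
|E'-\bar E|\le\nu,\qquad |P'-\bar P_H|\le3\nu s_a .
\label{eq:box}
\end{equation}

We first deduce a bound on the potential. Let $I=[h_-,h_+]$ with
$h_\pm=\bar P_H\pm\nu s_a/2$. Take a positive $h\in I$ with $s_h\le2s_a$, and
let $g\ge0$ be the minimum of $[h-W(s)]/(s_h-s)$ on $[0,s_h]$, where the value
at $s_h$ is $W'(s_h)$. Since $W$ has infinite slope at $s=0$, the minimum is
attained at some $s_*>0$. The function $h-W(s)-g(s_h-s)$ is nonnegative on
$[0,s_h]$, and it vanishes at $s_*$ together with its derivative. Thus
$(\bar E+g,\,h-gs_h)$ is a marginal pair. It would satisfy Eq.~(\ref{eq:box}) if
$g\le\nu$. Therefore $g>\nu$, and so
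\begin{equation}
h-W(s)>\nu(s_h-s)\quad(0\le s<s_h),\qquad W'(s_h)>\nu .
\label{eq:chord}
\end{equation}

Setting $h=\bar P_H$ and $s=0$ gives $\bar P_H>\nu s_a$, so every $h\in I$ is
positive. The function $h\mapsto s_h$ is increasing and continuous from the
left. Wherever Eq.~(\ref{eq:chord}) holds, it is smooth with derivative less
than $1/\nu$. Continuing it upward from $h=\bar P_H$, we find $s_h\le3s_a/2$ on
all of $I$. Hence Eq.~(\ref{eq:chord}) holds for every $h\in I$. In particular,
$W$ increases from $h_-$ to $h_+$ on $[s_{h_-},s_{h_+}]$, while $W<h_-$ for
$s<s_{h_-}$.

Next we follow the segment backward from the horizon, within
$-T\le\sigma\le0$. At first $s$ increases. On this first leg,
Eq.~(\ref{eq:work}) gives $|{\cal H}-\bar P_H|\le\nu s/5\le3\nu s_a/10$ as long
as $s\le s_{h_+}$. So ${\cal H}$ stays in the interior of $I$, and $s$ cannot
reach $s_{h_+}$ because $W\le{\cal H}$. Let $s_1$ and $h_1$ be the values of $s$
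and ${\cal H}$ at the outer end of the leg. From $W(s_1)\le h_1$ we have
$s_1\le s_{h_1}$. Equations~(\ref{eq:work}) and (\ref{eq:chord}) then give,
along the leg,
\begin{equation}
{\cal H}-W(s)\ge h_1-W(s)-\frac\nu5(s_1-s)\ge\frac{4\nu}{5}(s_1-s).
\label{eq:leg}
\end{equation}
The leg therefore lasts for a $\sigma$-interval of at most
\begin{equation}
\int_0^{s_1}\frac{ds}{\sqrt{(4\nu/5)\,s(s_1-s)}}
=\frac{\pi\sqrt5}{2\sqrt\nu}<\frac T2 .
\label{eq:time}
\end{equation}

If the leg ends at a turning point, then $s_1=s_{h_1}$ and
$d\chi/d\sigma=W'(s_1)+F>0$ there. This point is a strict maximum of $r$.
Beyond it there is a second leg, on which $s$ decreases as we go backward.
Equation~(\ref{eq:leg}) holds on this leg too. It excludes any further turning
point, and Eq.~(\ref{eq:time}) again bounds the duration. The whole segment is
thus shorter than $T$ and contains no periapsis. This contradicts both
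alternatives in the hypothesis, and Eq.~(\ref{eq:separatrix}) is proved.

\section{Maximal rotation limit}

\subsection{Fine-tuning at a given spin}

From now on we omit the bars, so that $E$, $K$, $Q$ and $P_H$ refer to the
horizon crossing. We put $A=\sqrt{1+K}$ and define two open regions of the
$(E,K)$ plane,
\begin{equation}
{\cal U}_+=\{K<1\ \mbox{or}\ 2E>A\},\qquad
{\cal U}_-=\{K>1\ \mbox{and}\ 2E<A\}.
\end{equation}
They cover the plane except for their common boundary. All estimates below are
uniform on compact subsets of either region, for sufficiently small $\lambda$
and $\alpha$.

We first evaluate the marginal pairs. Their leading behaviour is known from the
near-horizon geometry~\cite{CD,GH}. We derive it here because we need errors
which remain uniform at marginal stability. The potential with energy $E'$ can
be written as
\begin{equation}
W=xG(x)-(x-\sqrt\Delta)N+E'\lambda(2+\lambda),\qquad G(x)=N-E'(2+x),
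\label{eq:WG}
\end{equation}
where $G$ is convex and $0\le x-\sqrt\Delta\le\lambda^2/x$. At the point of
tangency $x_*$, which is bounded, we have $W=P'\ge0$, $dW/dx=0$ and
$d^2W/dx^2\le0$. With $x_*=\lambda\cosh\beta$, the condition $dW/dx=0$ reads
\begin{equation}
2E'=\frac Nr\coth\beta+\frac{\sqrt\Delta}{N}=A\coth\beta+O(x_*),
\label{eq:tangent}
\end{equation}
where the first equality shows that $\coth\beta$ is bounded. The condition
$d^2W/dx^2\le0$ implies
\begin{equation}
\frac{N\lambda^2}{\Delta^{3/2}}\ge\frac{2r}{N}-2E' .
\label{eq:concave}
\end{equation}

Suppose that, along a sequence with $\lambda\to0$ and convergent $(E',K)$, the
point $x_*$ tends to a positive limit. There $xG\ge0$ and $(xG)'=0$, so that
$G\ge0\ge G'$. These inequalities say $r/N\le E'\le N/(1+r)$, which gives
$K\ge r>1$. By convexity they also give $G(0)=A-2E'\ge0$. The limit of $(E',K)$
is then outside ${\cal U}_+$. Hence $x_*\to0$ in ${\cal U}_+$.

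Every point of ${\cal U}_+$ satisfies $2E'>A$ or $E'<1/A$. In the former case
Eq.~(\ref{eq:tangent}) bounds $\beta$ from above, so that $x_*=O(\lambda)$. In
the latter case Eq.~(\ref{eq:concave}) gives $x_*=O(\lambda^{2/3})$. Inserting
Eq.~(\ref{eq:tangent}) into $P'=W(x_*)$, we obtain in both cases
\begin{equation}
P'=\lambda A\sinh\beta-2E'\lambda(\cosh\beta-1)+O(x_*^2)
=\lambda A\tanh\frac\beta2+O(\lambda^{4/3}).
\label{eq:Pprime}
\end{equation}

In ${\cal U}_-$, Eq.~(\ref{eq:tangent}) instead shows that $x_*\ge c$. Since
$P'$ is the maximum of $W$ for $x\le x_*$ and $G(0)>0$, we find $P'\ge c$.
Equation~(\ref{eq:separatrix}) then gives
\begin{equation}
P_H\ge c\qquad\mbox{in }{\cal U}_- .
\label{eq:untuned}
\end{equation}

Returning to ${\cal U}_+$, we put $b=\lambda^{2/3}+\alpha^{2/3}$.
Equations~(\ref{eq:separatrix}) and (\ref{eq:Pprime}) give $P_H=O(b)$. Hence
$L=2E+O(b)$ and $A^2=1+Q+E^2+O(b)$. Equation~(\ref{eq:tangent}) now yields
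\begin{equation}
A\coth\beta=2E+O(b),\qquad \frac{A^2}{\sinh^2\beta}=3E^2-1-Q+O(b).
\label{eq:beta}
\end{equation}
In particular, an object which ends in ${\cal U}_+$ has $Q\le3E^2-1+O(b)$. This
is the critical inclination found for geodesics in Ref.~\cite{HKgeneral}. Using
$\coth(\beta/2)=\coth\beta+1/\sinh\beta$, we arrive at
\begin{equation}
P_H=\frac{A^2}{\Gamma}\,\lambda
+O\!\left(\lambda b^{1/2}+\alpha^{2/3}s_a\right),\qquad
\Gamma=2E+\sqrt{3E^2-1-Q},
\label{eq:tuned}
\end{equation}
where the square root is replaced by zero if its argument is negative.

The error is much smaller in the situation of Ref.~\cite{HK}. There $Q=0$,
$K\le1-c$, and $E$ does not exceed the energy
$1/\sqrt3+O(\lambda^{2/3})$ of the innermost stable circular orbit. By
Eq.~(\ref{eq:beta}), $E=1/\sqrt3+O(b)$ and $A=2/\sqrt3+O(b)$. For the potential
with energy $E$ we then have $G(0)=O(b)$ and $G'(0)=1/A-E>1/4$. Let $x_a$
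correspond to $s_a$. Equation~(\ref{eq:WG}) bounds $P_H=W(x_a)$ from below, and
Eqs.~(\ref{eq:separatrix}) and (\ref{eq:Pprime}) bound it from above:
\begin{equation}
2E\lambda-Cbx_a+\frac{x_a^2}{4}-\frac{C\lambda^2}{x_a}
\le P_H\le A\lambda+Cb^2+Cbx_a .
\end{equation}
Thus $x_a^2\le C(bx_a+b^2+b^3/x_a)$, so that $s_a=O(b)$.
Equation~(\ref{eq:tuned}) becomes
\begin{equation}
P_H=\frac{2}{\sqrt3}\,\lambda+O(\lambda^{4/3}+\alpha^{4/3}).
\label{eq:circular}
\end{equation}
For $\alpha=O(\eta)$ and a prescribed spin, the near-horizon formula of
Ref.~\cite{HK} therefore holds for $\eta^{8/3}\ll\delta\ll1$, well beyond its
original range $\delta\gtrsim\eta^2$. The powers of $\alpha$ in
Eqs.~(\ref{eq:separatrix}) and (\ref{eq:circular}) agree with the scalings
found for a dissipative force in Refs.~\cite{CFJ,BGS}.

\subsection{Spin of the black hole at the plunge}

The spin is not a free parameter, because the inspiral changes it. Let the black
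hole have $M=1$ and $\lambda=\lambda_0>0$ at $t=0$, where $\lambda_0$ may be
arbitrarily small, and let $\eta=\mu_1$. We fix a compact set ${\cal C}$ of
orbital elements which describe stable bound geodesics of the extremal black
hole, with $L\ne0$ and periapsis outside the horizon. We adopt the following
hypotheses of small-mass-ratio perturbation theory (see, e.g., Ref.~\cite{BP}).

\begin{enumerate}
\item[(i)] The inspiral starts in ${\cal C}$, at a fixed distance from its
boundary. Inside ${\cal C}$ it is adiabatic: the orbital elements change at a
rate $O(\eta)$, and the mass $M$ and angular momentum $J$ of the black hole
change by the averaged Teukolsky fluxes.
\item[(ii)] Until the plunge the black hole is a Kerr black hole with slowly
varying parameters. Its area does not decrease, and $M+\mu_1E$ does not
increase.
\item[(iii)] The object satisfies Eq.~(\ref{eq:bounds}) and has acceleration
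$\alpha=O(\eta)$ in the Kerr metric with the current parameters. This is needed
only over intervals of unit proper time and over the final segment. That segment
starts at the last periapsis or a proper time $\alpha^{-1/3}$ before the
crossing, whichever is later.
\item[(iv)] The total changes of $M$ and $J$ are $O(\eta)$.
\end{enumerate}

We show in the Appendix that, for all orbits in ${\cal C}$ and all $\lambda$
below some $\lambda_1>0$,
\begin{equation}
\Phi\equiv\frac{dM}{dt}-\Omega_H\frac{dJ}{dt}\ge c\,\eta^2 .
\label{eq:heating}
\end{equation}
By (i), the object remains in ${\cal C}$ until a time $t_1=c/\eta$.

Let ${\cal A}=M^2(1+\lambda)$ be the horizon area divided by $8\pi$. By (ii),
$M\ge1/\sqrt2$, and for $t\le t'$ we have ${\cal A}(t)\le{\cal A}(t')$ and
$M(t')\le M(t)+2\eta$. Therefore
\begin{equation}
\lambda(t)\le\lambda(t')+C\eta\qquad(t\le t').
\label{eq:monotone}
\end{equation}
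Fix $t'\ge t_1$ and write $\lambda=\lambda(t')$. The first law~\cite{BCH} reads
$d{\cal A}/dt=2M[1+\lambda(t)]\Phi/\lambda(t)$. If $\lambda(t)<\lambda_1$ on
$[0,t_1]$, Eqs.~(\ref{eq:heating}) and (\ref{eq:monotone}) give
\begin{equation}
\frac{c\,\eta}{\lambda+C\eta}\le{\cal A}(t')-{\cal A}(0)
\le(1+2\eta)^2(1+\lambda)-1\le\lambda+C\eta .
\end{equation}
Hence $\lambda\ge c\,\eta^{1/2}$ for small $\eta$. If $\lambda(t)$ reaches
$\lambda_1$, this follows at once from Eq.~(\ref{eq:monotone}). That equation
also gives $\lambda\ge\lambda_0-C\eta$. On the other hand, (iv) implies
$\lambda^2=1-J^2/M^4\le\lambda_0^2+C\eta$. Since
$\delta\le\lambda^2\le2\delta$, we conclude that
\begin{equation}
c\,(\delta_0+\eta)\le\delta\le C(\delta_0+\eta)
\label{eq:spin}
\end{equation}
from $t_1$ until the plunge. Hypothesis (iv) enters only the upper bound.

It follows that $\epsilon=O(\eta^{1/5})$. The regime $\delta\sim\eta^2$, which
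gives the maximum in Ref.~\cite{HK} and is allowed by the spin-down argument of
Ref.~\cite{CFJ}, is not reached by any such inspiral.

\section{CM energy for the collision of an inspiralling object}

Equation~(\ref{eq:spin}) gives $\alpha^{2/3}=O(\eta^{2/3})=O(\lambda^{4/3})$ at
the plunge. The error in Eq.~(\ref{eq:tuned}) is thus $O(\lambda^{4/3})$ for
every eccentricity and inclination allowed in ${\cal U}_+$. On the horizon,
$N_1^2=A^2$, $\rho^2=1+\cos^2\theta$ and $P_{H2}=2E_2-L_2$, up to $O(\lambda)$.
Combining Eqs.~(\ref{eq:gammaH}), (\ref{eq:upper}), (\ref{eq:untuned}),
(\ref{eq:tuned}) and (\ref{eq:spin}), we obtain our main result.

\emph{Assume (i)--(iv), and let $\eta$ and $\delta_0$ be small. Every collision
of the object with a generic counterpart, on or outside the horizon, satisfies}
\begin{equation}
E_{\rm cm}^2-\mu_1^2-\mu_2^2\le\frac{C\mu_1\mu_2}{\sqrt{\delta_0+\eta}} .
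\label{eq:main1}
\end{equation}
\emph{If the object crosses the horizon with $(E,K)$ in a fixed compact subset
of ${\cal U}_+$, a collision there at polar angle $\theta$ has}
\begin{equation}
E_{\rm cm}^2-\mu_1^2-\mu_2^2=\mu_1\mu_2\,
\frac{(2E_2-L_2)\left(2E+\sqrt{3E^2-1-Q}\right)}
{(1+\cos^2\theta)\sqrt{2\delta}}\left[1+O(\delta^{1/6})\right],
\label{eq:main2}
\end{equation}
\emph{where $\delta$ obeys Eq.~(\ref{eq:spin}). The order in
Eq.~(\ref{eq:main1}) is then attained. In a fixed compact subset of
${\cal U}_-$, the left-hand side is only $O(\mu_1\mu_2)$ at the horizon.}

For $t<t_1$, where Eq.~(\ref{eq:spin}) is not yet available,
Eq.~(\ref{eq:main1}) holds because $y\ge N\Delta/(2P)\ge c$ in ${\cal C}$. The
leading term of Eq.~(\ref{eq:main2}) needs only $\alpha^{2/3}\ll\lambda$. It
would therefore survive even if the self-force near the horizon were enhanced to
any size $o(\eta^{3/4})$.

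The region ${\cal U}_+$ contains the whole bound prograde equatorial separatrix
of the extremal black hole, on which $K=E^2$. There the periapsis is $r=1$ and
the apoapsis is $r=2E^2/(1-E^2)$. In terms of the final eccentricity $e$, we
have $E^2=(1+e)/(3-e)$ and
\begin{equation}
\Gamma=\frac{2\left(\sqrt{1+e}+\sqrt e\right)}{\sqrt{3-e}} .
\end{equation}
At $e=0$, Eq.~(\ref{eq:main2}) reduces to the near-horizon formula of
Ref.~\cite{HK}. As $e\to1$, $\Gamma$ tends to the value $2+\sqrt2$ known for
marginally bound geodesics~\cite{JS,GH}. A radiating object thus reaches the
geodesic values without any tuning of its initial data.

Our argument does not give the numerical value of $c$ in Eq.~(\ref{eq:spin}).
For a circular equatorial inspiral from a large radius into an initially
extremal black hole, we can use the value $\delta=0.043\eta$ of
Ref.~\cite{GHW}. By Eq.~(\ref{eq:monotone}), the remaining inspiral cannot lower
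it at leading order. With $E_2=1$ and $L_2=0$, and neglecting the rest masses,
the CM energy at the horizon obeys
\begin{eqnarray}
E_{\rm cm}&\lesssim&2.8\,\sqrt{\mu_1\mu_2}\;\eta^{-1/4}\nonumber\\
&\simeq&2.9\times10^{16}\,\mbox{GeV}
\left(\frac{\mu_1}{100\,\mbox{GeV}}\right)^{1/4}
\left(\frac{\mu_2}{100\,\mbox{GeV}}\right)^{1/2}
\left(\frac{M}{10M_\odot}\right)^{1/4}\\
&\simeq&5.0\times10^{56}\,\mbox{erg}
\left(\frac{\mu_1}{M_\odot}\right)^{1/4}
\left(\frac{\mu_2}{M_\odot}\right)^{1/2}
\left(\frac{M}{10^8M_\odot}\right)^{1/4}.
\end{eqnarray}
The corresponding values in Ref.~\cite{HK} are $2.6\times10^{30}$~GeV and
$4.6\times10^{58}$~erg. For 100~GeV particles around a stellar mass black hole,
the heating of the horizon brings the CM energy below the Planck energy.

\section{Conclusions}

We have shown that radiation reaction fine-tunes eccentric and inclined
inspirals as well as circular ones. The fine-tuning occurs whenever the inspiral
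ends below the critical inclination, and its leading effect on the CM energy
depends only on the final constants of motion and the final spin. The same
inspiral heats the horizon and leaves $\delta\gtrsim\eta$. Together these facts
fix the largest CM energy at the order $\sqrt{\mu_1\mu_2}\,\eta^{-1/4}$.

The results of Secs.~III and IV~A are statements about worldlines in the Kerr
spacetime and need no model of radiation. The results for the complete inspiral
rest on hypotheses (i)--(iv), which we have not derived from the Einstein
equations. We have also not resolved the crossover between ${\cal U}_+$ and
${\cal U}_-$, although Eq.~(\ref{eq:main1}) holds there.

Finally, the counterpart has been treated as a test particle. Its absorption
raises $\delta$ by an amount of order $\mu_2/M$~\cite{Berti}, which is
negligible when $\mu_2/M\ll\delta$. For $\mu_2\sim\mu_1$ and
$\delta_0\lesssim\eta$, as in the numerical examples, this change is comparable
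to the tidal one. The coefficients given above should then be read as
test-particle values.

\appendix*

\section{Positivity of the horizon heating}

The radiation from a bound geodesic has the frequencies
$\omega=m\Omega_\phi+k\Omega_\theta+n\Omega_r$, where $k=0$ for an equatorial
orbit and $n=0$ for an orbit of constant radius. We put $p=\omega-m\Omega_H$.
For given $(m,\omega)$, let $S_l(\theta)$ be the spheroidal harmonics of spin
weight $-2$. Let $R^{\rm in}_l$ and $R^{\rm up}_l$ be the homogeneous solutions
of the radial Teukolsky equation~\cite{Teukolsky} which are ingoing at the
horizon and outgoing at infinity, respectively, and let ${\cal W}_l$ be their
Wronskian. Inside the orbit, the coefficient of $R^{\rm in}_l$ has the form
\begin{equation}
Z_{lmkn}=\eta\,{\cal T}[R^{\rm up}_lS_l]/{\cal W}_l ,
\end{equation}
where the linear functional ${\cal T}$ does not depend on $l$.

We use three known results. First, the horizon fluxes~\cite{HH,TP,DH} give
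\begin{equation}
\Phi=\sum_{lmkn}w_{lm\omega}\,
p^2(p^2+\kappa_H^2)(p^2+4\kappa_H^2)\,|Z_{lmkn}|^2 ,
\label{eq:flux}
\end{equation}
where $w_{lm\omega}$ is a numerical constant times $r_H^5$ divided by the
squared modulus of the Teukolsky-Starobinsky constant. It is positive and
continuous for $0\le a\le1$.

Second, ${\cal T}[\Psi]$ is the average, over the radial and polar phases
$q=(q_r,q_\theta)$ of the orbit, of a second-order differential operator applied
to $\Psi(r,\theta)$~\cite{DH}. The coefficients of this operator are smooth in
$q$. Its second-order part is a nowhere vanishing factor times
$V^iV^j\partial_i\partial_j$, where $i,j\in\{r,\theta\}$ and
\begin{equation}
V^a=(u\cdot\bar m)\,n^a-(u\cdot n)\,\bar m^a
\end{equation}
in terms of the Kinnersley tetrad.

Third, for real $\omega$ with $\omega\ne0$ and $p\ne0$, the modulus
$|{\cal W}_l|$ is nonzero and continuous up to and including
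$a=1$~\cite{TdC}.

Equation~(\ref{eq:flux}) makes $\Phi\ge0$ evident. To obtain a positive lower
bound, we must exclude orbits whose horizon amplitudes all vanish. We show the
following. \emph{For a stable bound geodesic with $L\ne0$, and any of its
harmonics with $\omega\ne0$ and $p\ne0$, there is an $l$ with
$Z_{lmkn}\ne0$.}

Consider the Green function at fixed $(m,\omega)$. For $r'<r$ it is given by the
usual series, which converges there with all its derivatives,
\begin{equation}
{\cal G}(r,\theta;r',\theta')=\sum_l
\frac{R^{\rm up}_l(r)S_l(\theta)\,R^{\rm in}_l(r')S_l(\theta')}{{\cal W}_l}.
\end{equation}
If $Z_{lmkn}=0$ for all $l$, then ${\cal T}[{\cal G}]=0$ whenever $r'$ is less
than the periapsis radius $r_{\min}$. We shall see that, on the contrary,
${\cal T}[{\cal G}]$ is unbounded near the point $(r_{\min},\theta_{\min})$.
Because $L\ne0$, this point is off the axis.

Introduce $\zeta=\int dr/\sqrt\Delta+i\theta$. At fixed $(m,\omega)$ the
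Teukolsky equation is elliptic, with principal part
$4\partial_\zeta\partial_{\bar\zeta}$ and analytic coefficients. Near the
diagonal its Green function therefore has the form~\cite{Garabedian}
\begin{equation}
{\cal G}=U\ln|\zeta-\zeta'|+U_1 ,
\label{eq:Hadamard}
\end{equation}
where $U$ and $U_1$ are smooth and $U\ne0$ on the diagonal.

Choose the phases so that $q=0$ corresponds to $(r_{\min},\theta_{\min})$, and
denote this point by $\zeta_0$. There $\dot r=\dot\theta=0$, so that
$u\cdot n=-P/(2\rho^2)$ and $u\cdot\bar m=-iD\,\bar m^\theta$. With
$n^r=-\Delta/(2\rho^2)$, we find
\begin{equation}
V^i\partial_i=\frac{\bar m^\theta}{2\rho^2}
\left(iD\Delta\,\partial_r+P\,\partial_\theta\right)
=\frac{i\bar m^\theta}{2\rho^2}
\left[(D\sqrt\Delta+P)\partial_\zeta
+(D\sqrt\Delta-P)\partial_{\bar\zeta}\right].
\end{equation}
Neither coefficient vanishes, because the normalisation of $u^a$ gives
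$P^2-\Delta D^2=\Delta\rho^2>0$ at this point. Since
$\partial_\zeta\partial_{\bar\zeta}\ln|\zeta-\zeta'|=0$ off the diagonal,
Eq.~(\ref{eq:Hadamard}) gives
\begin{equation}
{\cal T}[{\cal G}]=\int d^dq\left[
\frac{a_+}{(\zeta(q)-\zeta')^2}+\frac{a_-}{(\bar\zeta(q)-\bar\zeta')^2}
+O\!\left(\frac{1}{|\zeta(q)-\zeta'|}\right)\right].
\label{eq:TG}
\end{equation}
Here $a_\pm$ are smooth in $(q,\zeta')$ and nonzero at $(0,\zeta_0)$. The number
of phases is $d=2$ for a generic orbit, $d=1$ if only one of $r$ and $\theta$
varies, and $d=0$ for a circular equatorial orbit.

The turning points are simple, so that
\begin{equation}
\zeta(q)-\zeta_0=c_rq_r^2+ic_\theta q_\theta^2+O(|q|^4),\qquad c_r,c_\theta>0,
\end{equation}
where absent phases are omitted. Moreover, $\zeta(q)-\zeta_0$ lies in the closed
first quadrant and vanishes only at $q=0$. Take $\zeta'=\zeta_0-zw$, with $w$
fixed in the open first quadrant and $z\to0^+$. Then $r'<r_{\min}$ and
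$|\zeta(q)-\zeta'|\ge c(|q|^2+z)$. The last term in Eq.~(\ref{eq:TG})
contributes $O(z^{-1})$, $O(z^{-1/2})$ or $O(|\ln z|)$ for $d=0$, 1 or 2,
respectively. In each case this is $o(z^{-2+d/2})$. In the first two terms we
rescale $q$ by $\sqrt z$ and apply dominated convergence, using
\begin{equation}
\int_{\mathbb R}\frac{dq}{(c_0q^2+w)^2}=\frac{\pi}{2\sqrt{c_0}\,w^{3/2}},\qquad
\int_{{\mathbb R}^2}\frac{d^2q}{(c_rq_r^2+ic_\theta q_\theta^2+w)^2}
=\frac{\pi}{\sqrt{ic_rc_\theta}\,w},
\end{equation}
with $c_0=c_r$ or $ic_\theta$. The result is
\begin{equation}
\lim_{z\to0^+}z^{2-d/2}\,{\cal T}[{\cal G}]
=c_+w^{-2+d/2}+c_-\bar w^{-2+d/2},
\end{equation}
where $c_\pm$ are nonzero complex numbers. The two terms depend differently on
$\arg w$, so their sum does not vanish identically. This proves the statement.

We apply it at $a=1$ to each orbit in ${\cal C}$. For an eccentric orbit we take
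$(m,k,n)=(0,0,1)$, so that $\omega=p=\Omega_r\ne0$. For an inclined orbit of
constant radius we take $(0,1,0)$, so that $\omega=p=\Omega_\theta\ne0$. For a
circular equatorial orbit we take $(2,0,0)$. Its frequency
$\Omega_\phi=1/(1\pm r^{3/2})$ differs from both 0 and $\Omega_H=1/2$ because
$r>1$. In every case one term of Eq.~(\ref{eq:flux}) is positive. That term is
continuous in the spin and the orbital elements, so it exceeds $c\,\eta^2$ in a
neighbourhood of the orbit and of $a=1$. All other terms are nonnegative.
Finitely many such neighbourhoods cover ${\cal C}$, and
Eq.~(\ref{eq:heating}) follows.

\end{document}
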